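\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}

\title{Natural boundaries of Euler products attached to polynomials in two variables}
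\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W(X,Y)\neq 1$ be an integer polynomial with $W(X,0)=1$
and without cyclotomic factors,
and let $\beta$ be the largest ratio $n/m$ among its nonconstant monomials $X^nY^m$.
A conjecture of du Sautoy, Grunewald and Woodward predicts that
the line $\re s=\beta$ is the natural boundary of $\prod_p W(p,p^{-s})$.

We prove this, with no hypothesis on the zeros of the Riemann zeta function,
for every $W$ outside one explicit family.
The result covers products whose zeros and poles do not accumulate on the line,
such as the Dirichlet series of the radical of $n$.
Our tools are the Six Exponentials Theorem and exponential sums over primes.
For the excluded family, which contains $1+Y+XY^2$, the conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

A nonconstant polynomial
\[
W(X,Y)=1+\sum_{n\geq 0,\ m\geq 1}c_{n,m}X^nY^m\in\bZ[X,Y]
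\]
has an Euler product $D$ and a slope $\beta$, given by
\[
D(s)=\prod_p W(p,p^{-s}),\qquad
\beta=\max\{n/m \mid c_{n,m}\neq 0\}.
\]
Such products occur as zeta functions of groups and rings,
as height zeta functions,
and as generating series of multiplicative functions.
It is known that $D$ extends meromorphically to $\re s>\beta$
(\cite[Ch.~5]{dSW2008}, \cite[Theorem 1]{BSP2010}).
The line $\re s=\beta$ is called the natural boundary of $D$
if $D$ has no meromorphic extension to a neighborhood of any of its points.

Estermann (\cite{Estermann1928}) treated the polynomials which do not involve $X$.
He showed that the line is the natural boundary
unless $W$ is a product of cyclotomic polynomials.
In two variables, a factor of $W$ which is a cyclotomic polynomial in a monomial $X^aY^b$
contributes only finitely many translated and rescaled copies of $\zeta^{\pm1}$ to $D$.
We say that $W$ is \emph{reduced} if it is nonconstant and has no such factor.
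The natural boundary conjecture
(\cite[1.4]{dSG2002}, \cite[1.11]{dSW2008}; see also \cite{BSP2010} and \cite[\S12]{Alberts2024})
asserts that $\re s=\beta$ is the natural boundary of $D$ whenever $W$ is reduced.

Estermann's method is to show that zeros or poles of $D$ accumulate at each point of the line.
In two variables it meets two obstacles.
The zeros of the local factors might be cancelled by poles which come from zeros of $\zeta$.
More seriously, there may be no zeros or poles near the line to begin with,
as Bhowmik and Schlage-Puchta showed in \cite{BSP2010}.
In this paper we remove the first obstacle entirely,
and the second one except for a single value of an exponent attached to $W$.

To describe the exception, write
\[
W(x,x^{-\beta}z)=\prod_{j=1}^d(1-\alpha_j(x)z)
\]
for large real $x$.
Each $\alpha_j(x)$ tends to a limit $\omega_j$ as $x\to\infty$.
The polynomial $\prod_j(1-\omega_jz)$ is called the ghost of $W$.
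We call $W$ \emph{exceptional} if both of the following hold.
\begin{enumerate}
\item
For all large primes $p$, the function $W(p,p^{-s})$ has no zero in $\re s>\beta$.
\item
$\max\{|\alpha_j(x)-\omega_j| \mid \omega_j\neq 0\}$
has order of magnitude exactly $x^{-1/2}$.
\end{enumerate}

\begin{theorem}[Theorem \ref{thm_main} and Corollary \ref{cor_odd}]
Let $W$ be reduced and not exceptional.
Then $\re s=\beta$ is the natural boundary of $D$.

In particular, the conjecture holds
if the ghost of $W$ has no multiple root and the denominator of $\beta$ is odd.
\end{theorem}

For instance, the theorem applies to every reduced polynomial of degree $1$ in $Y$.
It shows that $\sum_n\rad(n)n^{-s}$, where $\rad(n)=\prod_{p\mid n}p$,
has the natural boundary $\re s=1$.
It also settles the case of $\prod_p(1-p^{2-s}+p^{-s})$,
which is left open in \cite{Bhowmik2010}.
We do not prove the conjecture for exceptional polynomials,
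and the well-known example $1+Y+XY^2$ is one of them.

Here is an outline of the proof.
Suppose first that the local zeros approach the line slowly from the right.
If the zero belonging to $p$ is cancelled through a zero $\rho$ of $\zeta$,
then $p^\rho$ is algebraic.
By the Six Exponentials Theorem a given $\rho$ can serve at most two primes,
and $\zeta$ does not have enough zeros to serve all of them.
The symmetry of Puiseux series shows that, in the remaining cases,
the quantity in (2) is either $O(1/x)$ or of order $x^{-1/2}$.

When it is $O(1/x)$, we assume that $D$ extends across the line
and integrate its logarithmic derivative against a rapidly oscillating function.
Put $w=s-\beta$.
The local factors of the ghost vanish at points $w=2\pi ik/\log p$ with $k$ rational,
and the substitution $z=\exp(2\pi ik_0/w)$ sends these points to $p^{k_0/k}$.
We use a test function whose oscillating part has period $1$ in $z$.
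The terms with $k=k_0$ then add up without cancellation, because primes are integers.
The other terms form exponential sums which do cancel.
This is incompatible with Cauchy's theorem.

\begin{remark}
We indicate what was known, and which ideas come from earlier work.

(1)
Du Sautoy and Grunewald (\cite{dSG2002}) proved the conjecture when the ghost is not cyclotomic.
Du Sautoy and Woodward (\cite[Ch.~5]{dSW2008}) obtained further classes,
some of them under the Riemann hypothesis
or the linear independence of the ordinates of the zeros of $\zeta$;
see \cite[\S6]{BSP2010}.
Theorem 1 of \cite{BSP2010} gives the conjecture
when infinitely many local factors vanish in $\re s>\beta$,
provided that a finiteness condition on the cyclotomic expansion of $W$ holds.
Our theorem dispenses with that condition.
The analysis of local zeros through the branches of $W=0$ follows these works.
The relevance of transcendence to cancellation is noted in \cite[\S2]{BSP2010},
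in connection with the zeros and poles of rational local factors.

(2)
All of these results produce zeros or poles accumulating on the line.
For case (5) of \cite[Theorem 1]{BSP2010}, where there are none,
that paper leaves the question of continuation open.
Section \ref{sec_B} is designed for this case.
The exponential sums which arise are of the kind studied by Piatetski-Shapiro (\cite{PS1953}),
and we estimate them by standard methods.

(3)
It is shown in \cite{BSP2007} that $\prod_p(1+p^{-s}+p^{1-2s})$ has the expected boundary
if $\zeta$ has infinitely many zeros off the critical line.
Section \ref{sec_C} contains a generalization.
Like the proof in \cite{BSP2007},
it uses an extremal choice modelled on the vertex numbers of Dahlquist (\cite{Dahlquist1952}).
\end{remark}

\medbreak
Section 2 divides the reduced polynomials into three types.
Section 3 describes the poles of the logarithmic derivative of $D$.
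The main theorem is proved in Section 4, one type at a time.
In Section 5 we examine the exceptional condition and give examples.

\section{Polynomials and their ghosts}

Throughout the paper $W$ is reduced, $d$ is its degree in $Y$, and $p$ denotes a prime.
We write $\ee(u)=\exp(2\pi iu)$,
and $\|u\|$ for the distance from $u\in\bR$ to $\bZ$.

The coefficients of $W(x,x^{-\beta}z)$ involve only nonpositive rational powers of $x$.
By Puiseux's theorem there are a positive integer $q$ with $q\beta\in\bZ$
and a number $x_0\geq 2$ such that
each $\alpha_j(x)$ is a power series in $x^{-1/q}$,
absolutely convergent for $x\geq x_0$.
Its constant term is $\omega_j$, and the ghost is
\[
\prod_{j=1}^d(1-\omega_jz)=1+\sum_{n=\beta m}c_{n,m}z^m .
\]

\begin{notation}
Let $\cJ=\{j \mid \omega_j\neq 0\}$, which is nonempty.
After enlarging $x_0$, we can write
\[
\alpha_j(x)=\omega_j\exp(-\theta_j(x)),\qquad
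\theta_j(x)=\sum_{\nu>0}a_j(\nu)x^{-\nu}
\]
for $j\in\cJ$.
Here and below $\nu$ runs over $\frac1q\bZ$.

We say that the ghost is cyclotomic
if $\omega_j$ is a root of unity for every $j\in\cJ$.
In that case we choose $q$ so that $\omega_j^q=1$ for these $j$.
\end{notation}

\begin{lemma}
If the ghost is cyclotomic, then some $\theta_j$ is nonzero.
\end{lemma}
\begin{proof}
Suppose that all $\theta_j$ vanish.
Then $\tilde W=1+\sum_{n=\beta m}c_{n,m}X^nY^m$ divides $W$ in $\bQ(X)[Y]$,
and hence in $\bZ[X,Y]$ because $\tilde W(X,0)=1$.
If $\beta=a/b$ in lowest terms,
then $\tilde W$ is, up to sign, a product of cyclotomic polynomials in $X^aY^b$.
So $W$ is not reduced.
\end{proof}

\begin{definition}
If the ghost is cyclotomic,
let $\lambda$ be the least $\nu$ such that $a_j(\nu)\neq 0$ for some $j\in\cJ$.
\end{definition}

\begin{proposition}\label{prop_types}
The polynomial $W$ is of one of the following types.
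\begin{itemize}
\item[(A)]
There are $j\in\cJ$ and $0\leq\mu<1$ such that
$\log|\alpha_j(x)|$ is positive and $\gg x^{-\mu}$ for large $x$.
\item[(B)]
The ghost is cyclotomic and $\lambda\geq 1$.
\item[(C)]
The ghost is cyclotomic, $\lambda=1/2$,
and $\theta_j(x)=ib_jx^{-1/2}+O(1/x)$ with $b_j\in\bR$ for all $j\in\cJ$.
\end{itemize}
\end{proposition}
\begin{proof}
The $\omega_j$ form a Galois-stable set of algebraic integers.
If the ghost is not cyclotomic,
Kronecker's theorem gives $|\omega_j|>1$ for some $j$, and (A) holds with $\mu=0$.

Assume that the ghost is cyclotomic.
The series $x^\beta\alpha_j(x)$ are the roots of $U^dW(x,1/U)\in\bZ[x][U]$,
so they are permuted by the substitution $x^{1/q}\mapsto\ee(1/q)x^{1/q}$.
Hence, for each $\nu$, multiplication by $\ee(-\nu)$ permutes the family $(a_j(\nu))_{j\in\cJ}$.
In particular $\sum_{j\in\cJ}a_j(\nu)=0$ for $0<\nu<1$.

Suppose that $\re a_j(\nu)\neq 0$ for some $j$ and some $\nu<1$,
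and let $\mu$ be the least such $\nu$.
Then $\re a_j(\mu)<0$ for some $j$.
Since $\log|\alpha_j|=-\re\theta_j$, we have (A).

Otherwise $a_j(\nu)$ and $\ee(-\nu)a_j(\nu)$ are purely imaginary for all $j$ and all $\nu<1$.
This forces $a_j(\nu)=0$ or $\nu=1/2$, and we have (B) or (C).
\end{proof}

\begin{definition}
A local zero belonging to $p$ is a complex number $w$ with $W(p,p^{-\beta-w})=0$.
\end{definition}

The local zeros belonging to $p$ lie on at most $d$ vertical lines.
For $p>x_0$ they are the solutions of the equations $p^w=\alpha_j(p)$.
Those with a given $j$ have real part $\log|\alpha_j(p)|/\log p$
and are spaced $2\pi/\log p$ apart.

\begin{remark}\label{rem_exceptional}
For $j\in\cJ$, the function $\log|\alpha_j(x)|$ is a real power series in $x^{-1/q}$,
so its sign is constant for large $x$.
Therefore $W$ is exceptional if and only if it is of type (C)
and $|\alpha_j(x)|\leq 1$ for all $j\in\cJ$ and all large $x$.
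\end{remark}

\section{The logarithmic derivative of the Euler product}

Let $Z(u)=\sum_p p^{-u}\log p$.
M\"obius inversion of $-\zeta'/\zeta(u)=\sum_{r\geq1}Z(ru)$ shows that
$Z$ extends meromorphically to $\re u>0$.
If $u$ is a nonreal pole of $Z$,
then $ru$ is a nontrivial zero of $\zeta$ for some positive integer $r$.
At a nonreal point $u$ with $\re u>1/2$ we have $\Res_uZ=-\ord_u\zeta$.

\begin{lemma}\label{lem_F}
Let $\alpha(x)$ be a power series in $x^{-1/q}$ which converges absolutely for $x\geq x_0$,
and write $\alpha(x)^m=\sum_{\nu\geq0}A(m,\nu)x^{-\nu}$.
Then
\[
F_\alpha(w):=\sum_{p>x_0}\frac{d}{dw}\log(1-\alpha(p)p^{-w})
\]
extends meromorphically to $\re w>0$, and its residue at $w$ is
\[
\#\{p>x_0 \mid p^w=\alpha(p)\}
+\sum_{\substack{m\geq1,\ \nu\geq0\\ \nu+m\re w\leq1}}
\frac{A(m,\nu)}{m}\Res_{\nu+mw}Z .
\]
\end{lemma}
\begin{proof}
Fix $\sigma>0$, and choose $y\geq x_0$ with $|\alpha(p)|\leq p^{\sigma/2}$ for $p>y$.
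In $\re w>\sigma$, the primes $p\leq y$ account for the first term of the formula.
For large $\re w$ the other primes contribute
\[
\sum_{m\geq1}\sum_{p>y}\alpha(p)^mp^{-mw}\log p .
\]
The part with $m>3/\sigma$ converges absolutely and uniformly in $\re w>\sigma$.
For each smaller $m$, the inner sum differs from $\sum_{\nu\leq1}A(m,\nu)Z(\nu+mw)$
by a function holomorphic in $\re w>0$.
\end{proof}

By definition we have
\begin{equation}\label{eq_logder}
\frac{D'}{D}(\beta+w)
=\sum_{p\leq x_0}\frac{d}{dw}\log W(p,p^{-\beta-w})+\sum_{j=1}^dF_{\alpha_j}(w).
\end{equation}

\begin{corollary}\label{cor_cancel}
Let $w$ be a nonreal local zero with $\re w>0$.
If $\beta+w$ is not a zero of $D$,
then $\zeta$ has a nontrivial zero of the form $mw+r$,
where $m$ is a positive integer and $r$ is a nonnegative rational number.
\end{corollary}
\begin{proof}
The local factors contribute at least $1$ to the residue of \eqref{eq_logder} at $w$.
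So $Z$ must have a pole at one of the points $\nu+mw$.
\end{proof}

\begin{definition}
If the ghost is cyclotomic, we put
$f=\sum_{j\in\cJ}(F_{\alpha_j}-F_{\omega_j})$.
\end{definition}

\begin{proposition}\label{prop_f}
Assume that the ghost is cyclotomic
and that $\re s=\beta$ is not the natural boundary of $D$.
Then there is a nonempty open interval of positive numbers $t_0$
such that $f$ extends holomorphically to a disc centered at $it_0$.
\end{proposition}
\begin{proof}
The ghost is a finite product of factors $(1-z^m)^{\pm1}$.
Hence $\sum_{j\in\cJ}F_{\omega_j}$ is, apart from finitely many Euler factors,
the logarithmic derivative of a finite product of functions $\zeta(mw)^{\pm1}$.
For $j\notin\cJ$ we have $F_{\alpha_j}(w)=F_{x^{1/q}\alpha_j}(w+1/q)$,
which is meromorphic in $\re w>-1/q$ by Lemma \ref{lem_F}.
So $D'/D(\beta+w)-f(w)$ is meromorphic in $\re w>-1/q$.

It follows that $f$ extends meromorphically to a neighborhood of some point $it$.
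Since $D(\bar s)=\overline{D(s)}$, we may take $t\geq0$.
The poles of the extension are isolated, and the assertion follows.
\end{proof}

\section{Natural boundaries}

\subsection{Transcendence and exponential sums}

The proof relies on the following two classical results.

\begin{theorem}[Six Exponentials Theorem, \cite{Lang1966}, \cite{Ramachandra1968}]
Let each of $(x_1,x_2)$ and $(y_1,y_2,y_3)$ be a tuple of complex numbers
linearly independent over $\bQ$.
Then at least one of the six numbers $\exp(x_iy_j)$ is transcendental.
\end{theorem}

\begin{corollary}\label{cor_two}
Let $u$ be a nonreal number.
Then at most two primes have a local zero in the set $\bQ^\times u+\bQ$.
\end{corollary}
\begin{proof}
If $w$ is a local zero belonging to $p$, then $p^w$ is algebraic.
If moreover $w\in\bQ^\times u+\bQ$, then $p^u$ is algebraic.
Three such primes $p_1,p_2,p_3$ would contradict the theorem
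for $(1,u)$ and $(\log p_1,\log p_2,\log p_3)$.
\end{proof}

\begin{theorem}[van der Corput; Theorems 5.9 and 5.11 of \cite{Titchmarsh1986}]
\label{thm_vdc}
Let $N\geq1$, $\Delta>0$,
and let $g$ be a smooth real function on an interval $I$ of length $O(N)$.

(1)
If $|g''|\asymp\Delta$ on $I$,
then $\sum_{n\in I}\ee(g(n))\ll N\Delta^{1/2}+\Delta^{-1/2}$.

(2)
If $|g'''|\asymp\Delta$ on $I$,
then $\sum_{n\in I}\ee(g(n))\ll N\Delta^{1/6}+N^{1/2}\Delta^{-1/6}$.
\end{theorem}

We need a bound for $\sum_p\ee(p^\gamma)$
which stays valid when $\gamma$ approaches $0$ or $1$,
so we include the proof.

\begin{lemma}\label{lem_primes}
Let $P$ be large, $L=\log P$ and $P^{9/10}\leq X\ll\exp(L^3)$.
Define $\gamma$ by $X^\gamma=P$, and assume that $|\gamma-1|\gg1/L$.
Then, for every interval $I\subseteq[X/2,2X]$,
\[
\sum_{p\in I}\ee(p^\gamma)\ll XP^{-1/40}.
\]
\end{lemma}
\begin{proof}
We have $L^{-2}\ll\gamma\leq10/9$, and so $|\gamma(\gamma-1)(\gamma-2)|\gg L^{-3}$.
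Let $a\neq0$ be real and $F=|a|N^\gamma$.
If $n$ runs over an interval on which $n\asymp N$, Theorem \ref{thm_vdc} (2) gives
\begin{equation}\label{eq_third}
\sum_n\ee(an^\gamma)\ll L^{1/2}\bigl(N^{1/2}F^{1/6}+NF^{-1/6}\bigr).
\end{equation}

By partial summation it is enough to estimate $\sum_{n\in I}\Lambda(n)\ee(n^\gamma)$.
We apply Vaughan's identity (\cite[\S13.4]{IK2004}) with both parameters equal to $X^{1/4}$.
After dyadic subdivision and partial summation, we are left with $L^{O(1)}$ sums
\[
S=\sum_{m\asymp M}\ \sum_{n\asymp N,\ mn\in I}u_mv_n\,\ee(m^\gamma n^\gamma),
\]
where $MN\asymp X$, $N\gg X^{1/2}$,
$\sum|u_m|^2\ll ML^{O(1)}$ and $\sum|v_n|^2\ll NL^{O(1)}$.
In each of them either $v_n=1$ for all $n$, or $M\gg X^{1/4}$.
Note that $N^{-1/2}P^{1/6}\ll P^{-7/120}$.

In the first case, \eqref{eq_third} with $F\asymp P$ gives $S\ll L^{O(1)}XP^{-7/120}$.
In the second case we apply Cauchy's inequality to the sum over $n$.
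For $m\neq m'$ we use \eqref{eq_third} with $a=m^\gamma-m'^\gamma$,
so that $F\asymp\gamma P|m-m'|/M$.
As $2|u_mu_{m'}|\leq|u_m|^2+|u_{m'}|^2$, we obtain
\[
|S|^2\ll L^{O(1)}MN\bigl(N+MN^{1/2}P^{1/6}+MNP^{-1/6}\bigr)
\ll L^{O(1)}X^2P^{-7/120}.
\]
The lemma follows since $7/240>1/40$.
\end{proof}

The rest of this section is devoted to the following theorem.

\begin{theorem}\label{thm_main}
Let $W$ be reduced.

(1)
If $W$ is not exceptional, then $\re s=\beta$ is the natural boundary of $D$.

(2)
The same holds if $W$ is exceptional, its ghost has no multiple root,
and $\zeta$ has infinitely many zeros with real part greater than $1/2$.
\end{theorem}

By a \emph{box} we mean a set
$\Omega=\{w \mid 0<\re w<\delta,\ |\im w-t_0|<\delta\}$ with $0<\delta<t_0$.

\subsection{Type (A)}

It suffices to show that $D(\beta+w)$ has a zero in every box $\Omega$.
Suppose that it has none in $\Omega$, and let $P$ be large.
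Each prime $p\in(P,2P]$ has a local zero $w_p\in\Omega$
with $\re w_p\gg P^{-\mu}/\log P$.
By Corollary \ref{cor_cancel},
$\zeta$ has a nontrivial zero $\rho_p=mw_p+r$ with $r\geq0$ rational.
Since $m\re w_p<1$, we have
\[
0<\im\rho_p=m\im w_p\ll P^\mu\log P .
\]
There are $O(P^\mu\log^2P)$ zeros of $\zeta$ in this range.
By Corollary \ref{cor_two}, each of them equals $\rho_p$ for at most two primes $p$.
Hence $P/\log P\ll P^\mu\log^2P$, which is false for large $P$ because $\mu<1$.

\subsection{Type (B)}\label{sec_B}

Suppose that the line is not the natural boundary.
Choose $\omega$ such that $a_j(\lambda)\neq0$ for some $j\in\cJ$ with $\omega_j=\omega$,
and put
\[
\kappa(t)=\sum_{j:\ \omega_j=\omega}\bigl(\exp(-2\pi a_j(\lambda)/t)-1\bigr).
\]
By the linear independence of exponential functions,
this analytic function of $t>0$ is not identically zero.
So Proposition \ref{prop_f} allows us to fix $t_0>0$ such that
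$\kappa(t_0)\neq0$ and $f$ is holomorphic and bounded on a disc centered at $it_0$.
Implied constants may depend on $W$, $x_0$, $t_0$ and this disc.

For $x\geq x_0$ define
\begin{equation}\label{eq_ell}
\ell(x,w)=\sum_{j\in\cJ}\frac{d}{dw}\log\frac{1-\alpha_j(x)x^{-w}}{1-\omega_jx^{-w}}
=\sum_{j\in\cJ}
\frac{(\alpha_j(x)-\omega_j)x^{-w}\log x}{(1-\alpha_j(x)x^{-w})(1-\omega_jx^{-w})}.
\end{equation}
Since $\lambda\geq1$,
the series $\sum_{p>x_0}\ell(p,w)$ converges to $f(w)$ in $\re w>0$, away from the poles.
For $k\in\frac1q\bZ$, and for $\theta$ equal to $0$ or to one of the $\theta_j$, put
\[
w_{k,\theta}(x)=\frac{2\pi ik-\theta(x)}{\log x}.
\]
The $j$-th term of $\ell(p,w)$ has simple poles
with residue $1$ at $w_{k,\theta_j}(p)$ and residue $-1$ at $w_{k,0}(p)$,
where $k$ runs over the solutions of $\ee(k)=\omega_j$.
It has no other poles, and coinciding poles are understood to cancel.

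\medbreak
We now construct the test function.
Let $k_0$ tend to $+\infty$ through the solutions of $\ee(k_0)=\omega$, and set
\[
L=2\pi k_0/t_0,\qquad P=e^L,\qquad T=P^\lambda,\qquad y=\exp(L^3).
\]
Let $\cH$ be the set of integers in $[P^{\lambda-1},(1+1/L)P^{\lambda-1}]$,
and $H$ its cardinality.
Thus $\cH=\{1\}$ if $\lambda=1$, and $H\gg P^{\lambda-1}/L$ in general.
Define
\begin{gather*}
z(w)=\exp(2\pi ik_0/w),\qquad
\phi(w)=\exp\bigl(L^{12}(w-it_0)^2\bigr),\\
\Phi(w)=\frac{\phi(w)}{H}\sum_{h\in\cH}\ee(-hz(w)).
\end{gather*}

Fix a constant $C\geq1$, independent of $k_0$,
such that $|\theta_j(x)|/\log x\leq C/(TL)$ for all $j\in\cJ$ and $x\geq P/2$.
Let
\[
R=\{w \mid -\sigma_1\leq\re w\leq\sigma_0,\ |\im w-t_0|\leq\tau\},
\]
where each of $\sigma_0TL/C$, $\sigma_1L^6$ and $\tau L^4$ lies in $[1,2]$.
A fixed disc contains $O(y)$ points $w_{k,\theta}(p)$ with $x_0<p\leq y$.
We can therefore choose $\sigma_0,\sigma_1,\tau$ so that
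all these points have distance at least $y^{-2}$ from $\partial R$.
Let $\Gamma$ be the right side of $R$.

For $w=\sigma+it\in R$ we have $\log z(w)=Lt_0(t+i\sigma)/|w|^2$.
Hence $|z(w)|=(1+o(1))P$ and $\im z(w)=(1+o(1))PL\sigma/t_0$, so that
\[
|\ee(-hz(w))|=\exp\bigl((2\pi+o(1))TL\sigma/t_0\bigr)\qquad(h\in\cH).
\]
Also $|\phi(w)|\ll\exp(-L^{12}(t-t_0)^2)$.
Consequently
\begin{equation}\label{eq_bounds}
\ee(-hz)\ll1,\quad \phi^{(r)}\ll L^{8r}\ \ (r\leq2),\quad
\Phi\ll1,\quad \Phi'\ll TL\qquad\hbox{on } R,
\end{equation}
and $\Phi\ll\exp(-L^4)$ on $\partial R\setminus\Gamma$.

\begin{lemma}\label{lem_identity}
Let $U_k(\theta)$ be the sum of $\Phi(w_{k,\theta}(p))$
over the primes $x_0<p\leq y$ with $w_{k,\theta}(p)\in R$.
Then
\[
\sum_{j\in\cJ}\ \sum_{k:\ \ee(k)=\omega_j}\bigl(U_k(\theta_j)-U_k(0)\bigr)\ll L .
\]
\end{lemma}
\begin{proof}
Write $f=f_1+f_2$, where $f_1(w)=\sum_{x_0<p\leq y}\ell(p,w)$.
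The sum in question equals $(2\pi i)^{-1}\int_{\partial R}f_1\Phi\,dw$.
On $\partial R$ we have $f_1\ll y^3$,
so the three sides other than $\Gamma$ contribute $o(1)$.
Since $f$ is holomorphic and bounded near $R$,
Cauchy's theorem gives $\int_\Gamma f\Phi\,dw=o(1)$.
It remains to prove that $\int_\Gamma|f_2|\,|dw|\ll L$.

Let $w\in\Gamma$ and $x\geq y$.
Each factor in the denominators on the right of \eqref{eq_ell}
is $\gg\sigma_0$ in absolute value.
Hence
\[
|\ell(x,w)|+x\Bigl|\frac{\partial\ell}{\partial x}(x,w)\Bigr|
\ll\sigma_0^{-3}\frac{\log x}{x}
\]
and
\[
\frac{\ell(x,w)}{\log x}
=-\sum_{j\in\cJ}\frac{a_j(1)\,\omega_jx^{-w}}{x(1-\omega_jx^{-w})^2}
+O(\sigma_0^{-3}x^{-1-1/q}).
\]
We apply partial summation and the prime number theorem
with error term $O(x\exp(-c\sqrt{\log x}))$.
As $\sqrt{\log y}=L^{3/2}$ and $\log(1/\sigma_0)\ll L$, this gives
\[
f_2(w)=\int_y^\infty\ell(x,w)\frac{dx}{\log x}+o(1)
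=-\frac1w\sum_{j\in\cJ}\frac{a_j(1)\,\omega_jy^{-w}}{1-\omega_jy^{-w}}+o(1).
\]
The function $|1-\omega_jy^{-\sigma_0-it}|^{-1}$ has period $2\pi/L^3$ in $t$,
and its mean value is $O(\log(1/\sigma_0))=O(L)$.
This proves the required bound.
\end{proof}

Put $X=X_k=\exp(2\pi k/t_0)$.
If $p$ occurs in $U_k(\theta)$, then
\[
2\pi k=t_0\log p+O(1/L+|\theta(p)|).
\]
So only $O(L^3)$ values of $k$ occur, they satisfy $X\ll y$, and
\begin{equation}\label{eq_trivial}
U_k(\theta)\ll X .
\end{equation}

Suppose from now on that $X\geq P^{9/10}$.
Then only primes in $[X/2,2X]$ occur.
Put $\gamma=k_0/k$.
We have $X^\gamma=P$, and $|\gamma-1|\gg1/L$ unless $k=k_0$.
We record three facts about $x\in[X/2,2X]$.

(a)
We have
\[
z(w_{k,\theta}(x))
=\exp\Bigl(\frac{\gamma\log x}{1+i\theta(x)/2\pi k}\Bigr)
=x^\gamma(1+\varepsilon(x)),
\]
where
\[
\varepsilon(x)=-\frac{i\gamma\log x}{2\pi k}\,\theta(x)+O(X^{-2\lambda}).
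\]
This also holds for complex $x$ within $X/4$ of the interval.
Cauchy's estimates therefore give $\varepsilon^{(r)}(x)\ll X^{-\lambda-r}$ for $r\leq2$.

(b)
The set of $x$ with $w_{k,\theta}(x)\in R$ is an interval.
Indeed, $\im w_{k,\theta}(x)$ is decreasing,
and $\re w_{k,\theta}(x)=-\re\theta(x)/\log x$ is monotone for large $x$.

(c)
If $X\geq P$, then $|w_{k,\theta}(x)-w_{k,0}(x)|\leq\sigma_0$,
and $w_{k,0}(x)$ is purely imaginary.
So if exactly one of these two points lies in $R$,
it is within $\sigma_0$ of a horizontal side, where $\Phi\ll\exp(-L^4/2)$.
Thus, with an error $o(1)$, we may restrict $U_k(\theta)-U_k(0)$
to the primes for which both points lie in $R$.

\begin{lemma}\label{lem_diagonal}
For large $k_0$,
\[
\Bigl|\sum_{j:\ \omega_j=\omega}\bigl(U_{k_0}(\theta_j)-U_{k_0}(0)\bigr)\Bigr|\gg PL^{-6}.
\]
\end{lemma}
\begin{proof}
Here $X=P$ and $\gamma=1$, and the primes which occur satisfy $p=(1+o(1))P$.
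Put $\phi_p=\phi(w_{k_0,0}(p))$, which is a positive real number.
Since $z(w_{k_0,0}(p))=p$ is an integer, we have $\Phi(w_{k_0,0}(p))=\phi_p$.
By (a), uniformly for $h\in\cH$,
\[
\ee\bigl(-hz(w_{k_0,\theta_j}(p))\bigr)=\ee(-hp\,\varepsilon(p))
=\exp(-2\pi a_j(\lambda)/t_0)+o(1).
\]
Moreover $\phi(w_{k_0,\theta_j}(p))=\phi_p+O(L^7/T)$ by \eqref{eq_bounds}.
Using (c), we see that the sum in the lemma equals
\[
(\kappa(t_0)+o(1))\sum_p\phi_p+O(L^7).
\]
For a suitable constant $c>0$,
every prime with $|p-P|\leq cPL^{-5}$ occurs and has $\phi_p\geq1/e$.
By the prime number theorem there are $\gg PL^{-6}$ such primes.
\end{proof}

\begin{lemma}\label{lem_offdiagonal}
There is $\eta_0>0$, depending only on $\lambda$, such that
\[
U_k(\theta_j)-U_k(0)\ll P^{1-\eta_0}
\]
for all $j\in\cJ$ and all $k\neq k_0$.
\end{lemma}
\begin{proof}
First let $\lambda=1$, so that $\Phi=\phi\cdot\ee(-z)$.
By \eqref{eq_trivial} we may assume that $X\geq P^{9/10}$.
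By (a),
\[
\Phi(w_{k,\theta}(x))=\ee(-x^\gamma)g_\theta(x),\qquad
g_\theta(x)=\phi(w_{k,\theta}(x))\,\ee(-x^\gamma\varepsilon(x)).
\]
The function $x^\gamma\varepsilon(x)$ is $O(P/X)$, and its derivative is $O(P/X^2)$.

If $X\leq P$, then \eqref{eq_bounds} gives $|g_\theta|+X|g_\theta'|\ll L^8P/X$
on the interval in (b), and we treat $U_k(\theta_j)$ and $U_k(0)$ separately.
If $X>P$, we use (c) and consider $g=g_{\theta_j}-g_0$
on the intersection of the two intervals.
The difference $w_{k,\theta_j}-w_{k,0}$ is $O(1/X)$ and has derivative $O(1/X^2)$,
so $|g|+X|g'|\ll L^{16}P/X$.
In both cases partial summation and Lemma \ref{lem_primes} give
\[
U_k(\theta_j)-U_k(0)\ll 1+L^{16}\frac PX\cdot XP^{-1/40}\ll P^{1-1/50}.
\]

Next let $\lambda>1$, and put $\eta=\min(\lambda-1,1)/10$.
For $X\leq P^{1-\eta}$ we use \eqref{eq_trivial}.
For $X\geq P^{1+\eta}$, fact (c) and the bound for $\Phi'$ give
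\[
U_k(\theta_j)-U_k(0)\ll 1+TX^{1-\lambda}\ll 1+P^{1-\eta(\lambda-1)}.
\]

In the range $P^{1-\eta}<X<P^{1+\eta}$ we estimate each $U_k(\theta)$ separately.
Put $\psi(x)=\re z(w_{k,\theta}(x))$ and $\delta=P^{-2\eta}$.
The sum over $h$ in $\Phi$ is a geometric series whose terms are bounded on $R$,
and $|1-\ee(-z)|\gg\|\re z\|$ for every complex $z$.
So the primes with $\|\psi(p)\|>\delta$ contribute $O(X/H\delta)=O(LP^{1-7\eta})$.

Each of the other primes contributes $O(1)$.
By (a), $|\psi''|\asymp|\gamma-1|P/X^2$.
We majorize the condition $\|\psi(n)\|\leq\delta$ by a Fej\'er kernel
and apply Theorem \ref{thm_vdc} (1).
With $n$ running over the integers in $[X/2,2X]$, we get
\begin{align*}
\#\{n \mid \|\psi(n)\|\leq\delta\}
&\ll\delta X+\max_{1\leq r\leq1/\delta}\Bigl|\sum_n\ee(r\psi(n))\Bigr|\\
&\ll\delta X+(P/\delta)^{1/2}+L^{1/2}XP^{-1/2}\ll P^{1-\eta}.
\end{align*}
Thus $U_k(\theta)\ll P^{1-\eta}$ in this range.
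\end{proof}

Lemmas \ref{lem_identity}, \ref{lem_diagonal} and \ref{lem_offdiagonal} together give
$PL^{-6}\ll L+L^3P^{1-\eta_0}$.
This fails for large $k_0$, and the theorem is proved for type (B).

\subsection{Type (C)}\label{sec_C}

By Proposition \ref{prop_f}, it suffices to find a pole of $f$ in every box $\Omega$.
Put
\[
c(m)=i\sum_{j\in\cJ}b_j\omega_j^m ,
\]
which is a function of $m$ modulo $q$.
For each $m$ we have
\[
\sum_{j\in\cJ}(\alpha_j(x)^m-\omega_j^m)=-mc(m)x^{-1/2}+O(1/x).
\]
So Lemma \ref{lem_F} gives, for $w\in\Omega$,
\begin{equation}\label{eq_residue}
\Res_wf=\#\{(p,j) \mid p>x_0,\ j\in\cJ,\ p^w=\alpha_j(p)\}+E(w),
\end{equation}
where
\[
E(w)=\sum_{m\geq1}c(m)\ord_{1/2+mw}\zeta .
\]
Let $\cZ$ be the set of $u$ with $\re u>0$, $\im u>0$ and $\zeta(1/2+u)=0$.

\begin{lemma}\label{lem_ray}
If $c$ is not identically zero and $\cZ$ is infinite, then $f$ has a pole in $\Omega$.
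\end{lemma}
\begin{proof}
For a positive rational number $r$,
let $r^\flat$ be obtained by deleting from the factorization of $r$
all primes congruent to $1$ modulo $q$.
The map $r\mapsto r^\flat$ is multiplicative,
and $c(m)=c(m^\flat)$ for positive integers $m$.
Let $m_0$ be the least positive integer with $c(m_0)\neq0$.
Then $m_0^\flat=m_0$.

The set $\cZ$ lies in $\re u<1/2$ and has no accumulation point.
So each ray $\bQ_{>0}u$ meets it in a finite set, and infinitely many rays meet it.
On each of them choose $u\in\cZ$ such that
$r^\flat\leq1$ whenever $r\in\bQ_{>0}$ and $ru\in\cZ$.
The chosen points have unbounded imaginary parts.

Let $u$ be one of them, let $l\equiv1\pmod q$ be a prime, and put $w=u/(m_0l)$.
If $mw\in\cZ$, then $m^\flat\leq m_0$, and so $c(m)$ is $0$ or $c(m_0)$.
The second value occurs for $m=m_0l$.
Hence $E(w)$ is a positive multiple of $c(m_0)$.

By the prime number theorem for arithmetic progressions,
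the number of $l$ with $w\in\Omega$ tends to infinity with $\im u$.
On the other hand, by Corollary \ref{cor_two},
the local zeros on $\bQ_{>0}u$ belong to at most two primes.
They therefore lie on at most $2d$ vertical lines, and there are at most $2d$ of them.
So we can choose $u$ and $l$ such that $w\in\Omega$ is not a local zero.
By \eqref{eq_residue}, it is a pole of $f$.
\end{proof}

Suppose now that $c=0$ or that $\cZ$ is finite.
Then $E(w)=0$ for all but finitely many $w\in\Omega$.
If $W$ is not exceptional,
Remark \ref{rem_exceptional} provides $j\in\cJ$ with $|\alpha_j(p)|>1$ for all large $p$.
The solutions of $p^w=\alpha_j(p)$ then give infinitely many points of $\Omega$,
and by \eqref{eq_residue} almost all of them are poles of $f$.
This completes the proof of Theorem \ref{thm_main} (1).

If the ghost has no multiple root, the $\omega_j$ with $j\in\cJ$ are distinct.
Since some $b_j$ is nonzero, $c$ is not identically zero.
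So assertion (2) follows from Lemma \ref{lem_ray}.
\qed

\section{Exceptional polynomials}

We conclude with some ways of deciding whether Theorem \ref{thm_main} (1) applies.

\begin{corollary}\label{cor_odd}
Let $W$ be reduced.
If its ghost has no multiple root and the denominator $b$ of $\beta$ is odd,
then $\re s=\beta$ is the natural boundary of $D$.
\end{corollary}
\begin{proof}
The coefficients of $W(x,x^{-\beta}z)$ are polynomials in $x^{-1/b}$.
By the implicit function theorem,
$\alpha_j$ is a power series in $x^{-1/b}$ for $j\in\cJ$.
As $1/2\notin\frac1b\bZ$, the polynomial $W$ is not exceptional.
\end{proof}

\begin{corollary}\label{cor_linear}
Let $A\in\bZ[X]$ be a nonzero polynomial of degree $n$, different from $\pm X^n$.
Then $\prod_p(1+A(p)p^{-s})$ has the natural boundary $\re s=n$.
\end{corollary}
\begin{proof}
The polynomial $1+A(X)Y$ is reduced, its slope is $n$, and its ghost is linear.
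\end{proof}

\begin{example}
Taking $A=1-X^2$, we see that $\prod_p(1-p^{2-s}+p^{-s})$
has the natural boundary $\re s=2$.
Taking $A=X-1$, we see that
\[
\sum_{n\geq1}\frac{\rad(n)}{n^s}=\zeta(s)\prod_p\bigl(1+(p-1)p^{-s}\bigr)
\]
has the natural boundary $\re s=1$.
In both cases all local zeros lie to the left of the boundary.
For $1+Y+X^2Y^2$, which is covered by Corollary \ref{cor_odd}, they all lie on it.
\end{example}

\begin{proposition}
Let $W=1+A(X)Y+B(X)Y^2$ be reduced, with $B\neq0$.
Then $W$ is exceptional if and only if $B$ is monic,
$B(x)\leq x^{\deg B}$ for large $x$,
and one of the following holds for some $n$.
\begin{itemize}
\item[(a)]
$\deg B=2n+1$ and $\deg A=n$.
\item[(b)]
$\deg B=2n$, and $4B-A^2$ has degree $2n-1$ and a positive leading coefficient.
\end{itemize}
\end{proposition}
\begin{proof}
We first determine when $W$ is of type (C).
By the proof of Corollary \ref{cor_odd}, this requires
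either $\beta=n+1/2$ with ghost $1\pm z^2$,
or $\beta=n$ with ghost $(1\pm z)^2$.
For the ghost $1-z^2$ the $\theta_j$ are real, which excludes type (C).
For the ghost $1+z^2$, type (C) means that $A(x)x^{-\beta}$ has exact order $x^{-1/2}$.
This is (a), with $B$ monic.
For the ghost $(1\pm z)^2$ we have
\[
\alpha_j=\omega_j\pm\tfrac12x^{-n}\sqrt{A^2-4B}+O(1/x),
\]
so type (C) means (b), with $B$ monic.

In both cases $\alpha_1$ and $\alpha_2$ are complex conjugates for large $x$,
and hence $|\alpha_j(x)|^2=B(x)x^{-\deg B}$.
Now apply Remark \ref{rem_exceptional}.
\end{proof}

\begin{example}
The polynomial $1+XY+(X^3+1)Y^2$ is of type (C) and is not exceptional.
Its Euler product therefore has the natural boundary $\re s=3/2$.

The polynomials $1+Y+XY^2$ and $1+(2X-1)Y+X^2Y^2$ are exceptional,
and we do not know whether the conjecture holds for them.
The argument of Section \ref{sec_B} does not extend to $\lambda=1/2$ as it stands.
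With the test function $\phi\cdot\ee(-z)$ the main term is at most of order $P$,
while the primes near $P^2$ enter with full weight.
To discard them one would need more than square-root cancellation in $\sum_p\ee(p^\gamma)$.
\end{example}

\end{document}
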